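# A Folk Theorem for Matching Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garrido-Lucero and Laraki extended the Gale–Shapley model by letting each couple obtain its payoffs from a strategic game. They asked which payoffs are pairwise stable when the market is repeated and partners can change, and when this set is the limit of the discounted stable payoffs. We answer both questions. Without discounting, the stable payoffs are the payoffs of time-sharing between matchings that no agent or couple can improve upon alone. With discounting, we determine the limit set exactly for every game. It can be smaller, even empty, but for almost every finite game the two sets coincide and convergence occurs at rate $1-\delta$. Requiring stability also after deviations leads to non-existence on an open set of games. If objections must be credible, however, equilibria that are stable after every history exist in every game and for every discount factor, and their payoffs generically converge to the same set. We also characterize the undiscounted stable payoffs when agents observe only their own partnerships.

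## 1 Introduction

### 1.1 Literature review

In the marriage problem of Gale and Shapley (1962), a matching is stable if no two agents prefer each other to their partners. Shapley and Shubik (1971) and Demange and Gale (1985) added money. Garrido-Lucero and Laraki (2020), GL below, replaced money by an arbitrary two-player game and proved that pairwise stable allocations still exist. The game of a couple may be infinitely repeated, but its members then stay together forever. GL end with two questions on markets where partners can change.

- **(Q1)** Which payoffs arise in dynamically pairwise stable equilibria?
- **(Q2)** When is this set the limit of the discounted stable payoffs as the discount factor tends to one?

Jackson and Watts (2010) study finitely repeated games with rematching. Damiano and Lam (2005), Kurino (2020) and Doval (2022) propose stability notions for dynamic markets in which partners play no game.

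The closest folk theorem is that of Ali and Liu (2026), whose coalitions block for one period at a time. If no two players have equivalent utilities, every feasible and strictly individually rational payoff is then sustainable, so pairwise stability loses its force. Liu (2023) and Liu, Wang and Zhang (2023) apply this approach to markets with one short-lived side. In GL, by contrast, a blocking couple agrees on a strategy for the whole future.

Long-run deviations of this kind go back to Aumann (1959) and Rubinstein (1980), who did not discount. Discounting makes them harder to handle. Punishments must deter exactly, while stability may leave no room to punish. Ghosh and Ray (1996) describe a related tension in large anonymous markets.

### 1.2 Contributions

We study a repeated market in which agents commit neither to actions nor to partners, while a deviating couple may follow any joint plan. Let $S$ be the set of payoffs that are feasible by time-sharing between matchings and that no agent or couple can improve upon alone. When couples have no actions, these are the payoffs of the stable fractional matchings of Caragiannis et al. (2019).

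The answer to (Q1) is $S$ (Theorem 1). This part adapts the arguments of Aumann and Rubinstein. If agents see only their own partnerships, the answer is an explicit subset of $S$ (Theorem 2).

Our main results concern (Q2).

1. In every matching game, the discounted stable payoffs converge to an explicit set $L\subseteq S$ (Theorem 3). The condition asked for in (Q2) is therefore $L=S$. It can fail.
2. For almost every finite game $L=S$, and convergence occurs at rate $1-\delta$ (Theorem 4).
3. If objections must be credible in the sense of Pearce (1987), equilibria that are stable after every history exist for every game and every discount factor. Their payoffs generically converge to $S$ (Theorem 5).

The usual interiority assumptions of folk theorems cannot give the second result. The set $S$ is a non-convex union of polytopes that often has empty interior, and a couple that never separates has no slack at all. The key step (Lemma 3) shows that, generically, permanent couples are the only source of unavoidable tightness.

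Section 2 sets up the model. Section 3 treats undiscounted markets, Section 4 discounted ones, and Section 5 stability after every history. Section 6 concludes.

## 2 Dynamic matching games

Let $D$ and $H$ be finite sets of doctors and hospitals, and let $N=D\cup H$. A **couple** is a set $e=\{d,h\}$ with $d\in D$ and $h\in H$. Agent $i$ has a compact metric action set $A_i$, and couple $e$ has a continuous payoff function $u^e:A_d\times A_h\to\mathbb R^e$. Payoffs are normalized so that a single agent earns $0$.

These data form a **matching game**. It is **finite** if each $A_i$ is finite, or is the set of mixtures over a finite set with expected payoffs. As in GL, the chosen element of $A_i$ is what others observe.

The market meets at stages $t=0,1,\dots$. At each stage, agent $i$ makes a choice $c_i$. She either stays out, written $\varnothing$, or invites one agent of the other side and selects an action. A couple forms if its members invite each other, and it earns the payoffs of the selected actions. Everybody else earns $0$.

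The set $C$ of choice profiles is compact and the stage payoff $u:C\to\mathbb R^N$ is continuous. Put $M=\max_{i,c}|u_i(c)|$. Except in Section 3.3, past profiles are public. A strategy maps histories to choices, and there is no public randomization.

For a coalition $K\subseteq N$, let
$$V_K=\operatorname{co}\{u_K(c): c_j=\varnothing\text{ for all }j\notin K\},\qquad V=V_N .$$
Thus $V_{\{i\}}=\{0\}$, and $V_e$ is the convex hull of $0$ and the range of $u^e$. Let $\mathcal K$ be the family of singletons and couples. We write $z\gg y$ for strict inequality in every coordinate.

**Definition 1.** Coalition $K$ **blocks** $v\in\mathbb R^N$ if $z\gg v_K$ for some $z\in V_K$. The **stable set** $S$ consists of the $v\in V$ that no $K\in\mathcal K$ blocks.

The set $S$ is compact, and its points are non-negative.

**Definition 2.** A **deviation** of $K$ is a finite lottery over joint strategies of its members, the other strategies being fixed. It is **profitable** if it strictly raises the expected payoff of every member.

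A coalition can secure any point of $V_K$ by **leaving**: it draws a joint choice with no invitation to outsiders and repeats it forever.

A **weight** for $K$ is a probability vector $n_K$ on $K$, extended by zeros to $N$. Given a weight, put
$$\gamma_K=\max_{z\in V_K}n_K\cdot z\ \ge 0 .$$
Separating a convex set from an open orthant gives two facts that we use throughout.

- $K$ does not block $v$ if and only if $n_K\cdot v\ge\gamma_K$ for some weight.
- $K$ has no profitable deviation if and only if, for some weight, no deviation raises its weighted payoff.

We need one result of GL.

**Theorem A** (GL, Theorem 1). *Let $F_e\subset\mathbb R^e$ be non-empty and compact for each couple $e$. There are a matching $\mu$ and a vector $m\in\mathbb R^N_+$ such that $m_e$ is Pareto-maximal in $F_e$ for $e\in\mu$, $m_i=0$ for unmatched $i$, and no couple $e$ has a point $y\in F_e$ with $y\gg m_e$.*

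This is their theorem for couples that choose a point of $F_e$. We have then raised each $m_e$ to a maximal point, which creates no blocking. Taking $F_e=V_e$ gives the **static** stable payoffs, those of couples that stay together. They belong to $S$, so $S\ne\emptyset$.

Three examples will accompany us. The doctor's payoff is listed first.

**Example 1 (rotation).** There are three doctors and three hospitals, indexed modulo $3$, with one action each. Couple $\{d,h\}$ earns $(2,2)$ if $h=d$, $(7,-1)$ if $h=d+1$, and $(-1,7)$ if $h=d+2$. The only static stable payoff gives $2$ to everybody. Alternating the other two perfect matchings gives $3$ to everybody, and this payoff is in $S$. □

**Example 2 (cheat and run).** One hospital faces two identical doctors. When matched, it either pays, which gives $(1,1)$, or defaults, which gives $(-1,2)$.

Every $v\in V$ satisfies $v_{d_1}+v_{d_2}+2v_h\le3$. If $v\in S$, each doctor has $v_d\ge1$ or $v_d+2v_h\ge3$. In the first case she is always hired and paid, and the other doctor blocks with $h$. Hence $S=\{(0,0,3/2)\}$. □

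**Example 3 (trust).** There is one couple. The doctor either works, which gives $(1,1)$, or shirks, which gives $(2,-3)$. Then $S$ is the segment from $(1,1)$ to $(5/4,0)$. □

A **schedule** $\lambda$ is a finitely supported probability on $C$, with expected payoff $u(\lambda)$. Every point of $V$ is the payoff of a schedule. For a path $(c_t)$ and $\delta\in(0,1)$, the continuation payoffs are
$$w_t=(1-\delta)\sum_{k\ge0}\delta^k u(c_{t+k}).$$
Distances are measured in the maximum norm. The next lemma is a standard way to avoid randomization (compare Fudenberg and Maskin, 1991).

**Lemma 1.** *Let $\lambda$ have $r$ profiles in its support, and put $B=2r^2M$. There is a **tracking sequence** $(c_t)$ in this support such that the sum of $u(c_t)-u(\lambda)$ over any interval of stages has norm at most $B$. Moreover, $\|w_t-u(\lambda)\|\le B(1-\delta)$ for all $t$ and $\delta$.*

*Proof.* Let $\Delta_t(c)=t\lambda(c)-\#\{s<t:c_s=c\}$, and choose $c_t$ in the support to maximize $\Delta_t(c)+\lambda(c)$. These numbers sum to $1$, so the maximum is positive. By induction $\Delta_t(c)>-1$ for all $c$. As the $\Delta_t(c)$ sum to zero, $|\Delta_t(c)|\le r$. This gives the first bound, and summation by parts gives the second. ∎

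## 3 No discounting

### 3.1 Uniform stability

**Definition 3.** A strategy profile is **uniformly stable** at a history if two conditions hold from that history on. First, the $T$-stage average payoffs converge. Second, for every $\varepsilon>0$ and all sufficiently large $T$, no $K\in\mathcal K$ has a deviation that raises the $T$-stage average of each member by more than $\varepsilon$.

**Theorem 1.** *If a profile is uniformly stable at the initial history, its payoff is in $S$. Conversely, every $v\in S$ is the payoff of a profile that is uniformly stable at every history.*

*Proof.* A coalition that blocks the payoff gains by leaving, which proves the first claim.

Let $v=u(\lambda)\in S$, with tracking sequence $(c_t)$. Outside pauses, the profile prescribes $c_t$ at stage $t$. If play departs from $c_t$ at such a stage, then stages $t+1,\dots,2t+1$ form a pause, during which everybody stays out whatever happens. After any history, the averages converge to $v$.

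Fix a history, a coalition $K\in\mathcal K$, a weight with $\gamma_K\le n_K\cdot v$, and a joint strategy of $K$. The next $T$ stages contain $O(\log T)$ departures outside pauses. During a pause, the payoff of $K$ lies in $V_K$, so its weighted value is at most $n_K\cdot v$. The remaining stages form $O(\log T)$ intervals on which the tracking sequence is played.

By Lemma 1, the total weighted payoff is at most $T\,n_K\cdot v+O(\log T)$, uniformly over joint strategies. ∎

### 3.2 Larger coalitions

The proof above applies to any family $\mathcal K$ containing the singletons. Stability can in fact be obtained against all coalitions at once.

**Corollary 1.** *Every matching game has a profile that is uniformly stable at every history against all coalitions.*

*Proof.* We need a point of $V$ that no coalition blocks. By Scarf (1967), one exists under the following condition. Let $\beta_K\ge0$ satisfy $\sum_{K\ni i}\beta_K=1$ for all $i$, and let $y_K\le z^K\in V_K$ whenever $\beta_K>0$. Then $y$ must lie below a point of $V$.

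Write $z^K=\sum_{e\subseteq K}x^K_e\zeta^K_e$, where $x^K$ is a fractional matching and $\zeta_e^K\in V_e$. Then $x=\sum_K\beta_Kx^K$ is a fractional matching, and
$$y\le\sum_K\beta_Kz^K=\sum_e x_e\zeta_e$$
for some points $\zeta_e\in V_e$. The last vector is in $V$ by the Birkhoff–von Neumann theorem. ∎

Balancedness arguments of this kind are standard. See Manjunath (2013) for cores of markets with lotteries over matchings.

### 3.3 Local monitoring

Suppose now that an agent learns only whether her invitation was returned and, if so, her partner's action. A couple can then deviate in secret.

Call a couple **secluded** in $c$ if neither member is matched with an outsider. Let $S^{\rm loc}$ be the set of payoffs $u(\lambda)\ge0$ for which every couple $e$ has a weight such that

- $n_e\cdot u(\lambda)\ge\gamma_e$, and
- $n_e\cdot u(c)=\gamma_e$ for every $c\in\operatorname{supp}\lambda$ in which $e$ is secluded.

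Thus a couple must use its unobserved time efficiently, and the weight that shows this must also deter it from leaving.

**Theorem 2.** *Let $|D|,|H|\ge2$. Under local monitoring, the payoffs of the profiles that are uniformly stable at the initial history form the set $S^{\rm loc}$.*

*Proof.* **Necessity.** Let $(c_t)$ be the equilibrium path and $v\ge0$ its payoff. Along a subsequence of horizons, the empirical distributions of the path converge weakly to some $\rho$, and $v=\int u\,d\rho$.

Fix $e$. The set $Z$ of profiles in which $e$ is secluded is open and closed. Put $\alpha=\rho(Z)$ and $r=\int_Zu_e\,d\rho$.

The couple can earn any $z\in V_e$ in expectation at the stages with $c_t\in Z$, and follow the path otherwise. No outsider's observations change, so this yields $v_e-r+\alpha z$ in the limit. The couple can also leave, or randomize between such plans.

Hence no point in the convex hull of $V_e$ and $v_e-r+\alpha V_e$ strictly dominates $v_e$. Separation gives a weight with $\gamma_e\le n_e\cdot v$ and $\alpha\gamma_e\le n_e\cdot r$. Since $n_e\cdot u\le\gamma_e$ on $Z$, equality holds $\rho$-almost everywhere on $Z$. The compact set of profiles satisfying these equalities for all couples therefore has full measure. So $v$ is the payoff of a schedule supported in that set.

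**Sufficiency.** We use contagion, as in Kandori (1992). Let $v=u(\lambda)\in S^{\rm loc}$, and replace unreturned invitations by $\varnothing$. The path follows the tracking sequence. After $k^2$ of its terms, for each $k\ge1$, it inserts an *inspection*, in which the couples meet one at a time with fixed actions. Each agent follows the path until she observes something that the path does not predict. From then on she stays out.

Fix $K\in\mathcal K$, its weight, and a joint strategy. Let $\tau$ be the first stage at which an outsider is surprised. Before $\tau$, every prescribed meeting with an outsider takes place as prescribed, and outsiders issue no other invitation. So $K$ earns its payoff on the path, unless it is a secluded couple. In that case its weighted payoff is at most $\gamma_K$, which equals the weighted payoff on the path outside inspections.

Both sides contain an outsider. By the end of the first full inspection after $\tau$, all outsiders on the side opposite the surprised agent have withdrawn. By the end of the next one, all outsiders have. This takes $O(1+\sqrt\tau)$ stages, and afterwards $K$ earns at most $\gamma_K\le n_K\cdot v$ per stage.

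Its total weighted payoff over $T$ stages is thus at most $T\,n_K\cdot v+O(\sqrt T)$. ∎

The set $S^{\rm loc}$ contains the static stable payoffs, because a Pareto-maximal point $m_e\neq 0$ is earned without ever separating.

It can be strictly smaller than $S$. Take two doctors and two hospitals, with payoffs $(3,1)$ in one perfect matching and $(1,3)$ in the other. Giving $3/2$ to everybody is in $S$. Under local monitoring, however, a doctor and a hospital are never single at the same time, so payoffs sum to $8$.

## 4 Discounting

**Definition 4.** A profile is **$\delta$-stable** if it is a subgame perfect equilibrium of the $\delta$-discounted game and no couple has a profitable deviation at any history on its path. Let $S_\delta$ be the set of payoffs of such profiles.

Stability is exact here, and a deviating couple may exploit its current partners before leaving. Histories off the path are the subject of Section 5.

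### 4.1 The limit set

Given a weight, let
$$b_K(c)=\max_{c'_K}\ n_K\cdot u(c'_K,c_{-K})$$
be the best one-stage weighted payoff of $K$ against $c$. We have $\gamma_K\le b_K(c)\le M$.

**Definition 5.** A schedule $\lambda$ is **enforceable** if there are weights such that each $K\in\mathcal K$ satisfies one of the following:

- **(a)** $n_K\cdot u(\lambda)>\gamma_K$;
- **(b)** $n_K\cdot u(c)=b_K(c)=\gamma_K$ for every $c\in\operatorname{supp}\lambda$.

Let $L$ be the closure of the set of payoffs of enforceable schedules.

In words, each coalition either has something to lose or is never tempted. A similar separation of slack and tight constraints underlies Fudenberg, Levine and Takahashi (2007).

**Theorem 3.** *In every matching game, $S_\delta\subseteq L\subseteq S$ for all $\delta$. If $L\ne\emptyset$, then $S_\delta\to L$ in Hausdorff distance as $\delta\to1$.*

We first describe the stable paths.

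**Lemma 2.** *A path is the outcome of a $\delta$-stable profile if and only if there are weights, independent of $t$, such that*
$$n_K\cdot w_t\ \ge\ (1-\delta)\,b_K(c_t)+\delta\gamma_K\qquad\text{for all }t\text{ and }K\in\mathcal K. \tag{1}$$

*Proof.* Stability at the initial history gives each $K$ a weight for which no deviation raises its weighted payoff. One deviation is to follow the path until $t$, earn $b_K(c_t)$, and then leave with $\gamma_K$. This gives (1).

Conversely, let everybody stay out forever after the first departure from the path. No single agent can gain off the path. A joint strategy that first departs at $t$ earns at most the right side of (1) from $t$ on. ∎

*Proof of Theorem 3.* An enforceable schedule has $n_K\cdot u(\lambda)\ge\gamma_K$ for every $K$. Hence $L\subseteq S$.

Let $v\in S_\delta$, with a path and weights as in Lemma 2. By (1), $n_K\cdot w_t\ge\gamma_K$ for all $t$. Call $K$ tight if equality holds for all $t$. For a tight $K$, (1) gives $b_K(c_t)=\gamma_K$. The identity $w_t=(1-\delta)u(c_t)+\delta w_{t+1}$ then gives $n_K\cdot u(c_t)=\gamma_K$.

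For every other $K$, choose a date at which $n_K\cdot w_t>\gamma_K$. Let $\bar w$ be the average of the continuation payoffs at these dates, or $\bar w=v$ if all coalitions are tight. For $\varepsilon\in(0,1)$, the point $(1-\varepsilon)v+\varepsilon\bar w$ lies in the convex hull of the $u(c_t)$. It is therefore the payoff of a schedule made of profiles of the path. This schedule satisfies (b) for tight coalitions and (a) for the others. Letting $\varepsilon\to0$ gives $v\in L$.

Now let $\lambda$ be enforceable, and play its tracking sequence. Under (b), inequality (1) is an equality. Under (a), Lemma 1 shows that (1) holds as soon as
$$n_K\cdot u(\lambda)-\gamma_K\ \ge\ (B+M)(1-\delta). \tag{2}$$
So $u(\lambda)$ is within $B(1-\delta)$ of $S_\delta$ for all $\delta$ close to $1$. Since $L$ is compact, it is covered by finitely many balls of any given radius centered at such payoffs. Convergence follows. ∎

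This proof also applies to any family of coalitions containing the singletons. With all coalitions, it gives the limit set of the strong equilibrium payoffs of a discounted matching game.

**Example 1.** The rotation satisfies (a) for every $K$. Patient agents can therefore all do strictly better than in the static stable allocation, without any commitment. □

**Example 2.** An enforceable schedule must have payoff $v=(0,0,3/2)$. For either couple, the only weight with $n_e\cdot v\ge\gamma_e$ is $(1/3,2/3)$, and it gives $n_e\cdot v=\gamma_e=1$. So both couples must satisfy (b).

Some profile $c$ of the schedule matches the hospital, say with $d_1$. By defaulting on $d_1$, the hospital gives the couple $e=\{d_2,h\}$ a weighted payoff of $4/3$. Thus $b_e(c)>\gamma_e$ and $L=\emptyset$. No $\delta$-stable profile exists for any $\delta$, although $S\ne\emptyset$. □

### 4.2 Generic games

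Call a finite game **generic** if its entries $u^e_i(a)$, for $i\in e$ and pure action pairs $a$, are algebraically independent over $\mathbb Q$. Lebesgue-almost every finite game is generic.

**Theorem 4.** *In a generic game $L=S$, and the Hausdorff distance between $S_\delta$ and $S$ is $O(1-\delta)$. In particular, $\delta$-stable profiles exist for all $\delta$ close to $1$.*

Call a profile **plain** if its actions are pure and all its invitations are returned. Given a schedule, an agent is **active** if she is matched in some profile of the support. A couple is **permanent** if it forms in all of them.

**Lemma 3.** *Every generic game has a constant $\kappa>0$ with the following property. For each $v\in S$ and $\varepsilon\in(0,1)$, there are a schedule $\lambda$ of plain profiles with $\|u(\lambda)-v\|\le2M\varepsilon$, and weights taken from a fixed finite set, such that:*

1. *$u_i(\lambda)\ge\kappa\varepsilon$ for every active agent;*
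2. *$n_e\cdot u(\lambda)\ge\gamma_e+\kappa\varepsilon$ for every non-permanent couple with $\gamma_e>0$;*
3. *$n_e\cdot u(c)=\gamma_e$ for every permanent couple and every $c\in\operatorname{supp}\lambda$.*

If these constraints cannot all be made slack, they admit Lagrange multipliers. We differentiate the multiplier equations with respect to the entries, in an algebraic form of the envelope theorem. The resulting identity forces the couples involved to be permanent.

*Proof.* **Step 1: a schedule and weights for $v$.** Write $v=u(\lambda^0)$ with plain profiles. Let $x_e$ be the probability that $e$ forms, and $x_{e,a}$ the probability that it forms and plays $a$. We may assume that $\lambda^0$ first draws a matching, and then lets each formed couple independently draw its actions from $q_e(a)=x_{e,a}/x_e$. This does not change the payoff. Let $\Omega$ be the support of $\lambda^0$.

The facets of the polyhedron $P_e=V_e-\mathbb R^e_+$ have the form $n_e\cdot z\le\gamma_e$ for finitely many weights. Since $e$ does not block $v$, the point $v_e$ is not interior to $P_e$. Choose a facet with $n_e\cdot v\ge\gamma_e$, and with strict inequality if $v_e\notin P_e$.

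If $e$ is permanent, then $v_e\in V_e$ attains the maximum $\gamma_e$. Hence $n_e\cdot u(c)=\gamma_e$ on all of $\Omega$.

Let $\mathcal A$ be the set of active agents, and $\mathcal B$ the set of non-permanent couples with $\gamma_e>0$. We claim that some $\lambda^1$ supported in $\Omega$ satisfies
$$u_i(\lambda^1)>0\quad(i\in\mathcal A),\qquad n_e\cdot u(\lambda^1)>\gamma_e\quad(e\in\mathcal B). \tag{3}$$

The claim proves the lemma. Only finitely many pairs of a support and a system of weights occur. Fix one $\lambda^1$ for each pair, let $\kappa$ be the smallest of all the slacks in (3), and take $\lambda=(1-\varepsilon)\lambda^0+\varepsilon\lambda^1$.

**Step 2: multipliers.** Suppose the claim fails. The minimax theorem gives numbers $y_i\ge0$ for $i\in\mathcal A$ and $y_e\ge0$ for $e\in\mathcal B$, not all zero, with the following property. Set all other $y_i$ and $y_e$ to zero, let $\mathbf 1_i$ be the $i$-th unit vector, and put
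$$g^e=y_en_e,\qquad g=\sum_iy_i\mathbf 1_i+\sum_eg^e,\qquad\theta=\sum_ey_e\gamma_e .$$
Then $g\cdot u(c)\le\theta$ for all $c\in\Omega$.

On the other hand, $g\cdot v\ge\theta$, and $\lambda^0$ has full support on $\Omega$. Therefore
$$g\cdot u(c)=\theta\quad(c\in\Omega),\qquad y_iv_i=0,\qquad y_e(n_e\cdot v-\gamma_e)=0. \tag{4}$$

Suppose $y_e>0$. By (4) and the choice of $n_e$, we have $v_e\in P_e$, so $v_e\le z^e$ for some $z^e\in V_e$. Then $n_e\cdot z^e=\gamma_e$, and $z^e_i=v_i$ whenever $g^e_i>0$. As $\gamma_e>0$, a representation of $z^e$ as a convex combination does not use the origin. So $z^e=\sum_ap_e(a)u^e(a)$ for a probability $p_e$ satisfying
$$g^e\cdot u^e(a)=y_e\gamma_e\qquad(a\in\operatorname{supp}p_e). \tag{5}$$
If $y_e=0$, choose any $p_e$ and define $z^e$ by the same formula. Then (5) holds trivially.

**Step 3: an identity.** Let $J=\{i:g_i>0\}$, which is non-empty. Let $\lambda'$ be any schedule supported in $\Omega$ with $u_j(\lambda')=v_j$ for all $j\in J$. Denote its frequencies by $x'_{e,a}$. We show that
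$$g_i\,x'_{e,a}=g^e_i\,p_e(a)\qquad\text{for all }e,\ i\in e,\ a. \tag{6}$$

Fix $e,i,a$. There is a derivation $\partial:\mathbb R\to\mathbb R$, that is, an additive map satisfying the product rule, which sends $u_i^e(a)$ to $1$ and all other entries to $0$. Indeed, the entries extend to a transcendence basis of $\mathbb R$ over $\mathbb Q$, and in characteristic zero derivations extend to algebraic extensions (Lang, 2002, VIII.5).

Apply $\partial$ to $g\cdot u(c)=\theta$, and then average with $\lambda'$. Since $\partial g_j=0$ for $j\notin J$, we obtain
$$\partial\theta=(\partial g)\cdot u(\lambda')+g_ix'_{e,a}=(\partial g)\cdot v+g_ix'_{e,a}.$$

Next apply $\partial$ to (5) for each couple $f$, average with $p_f$, and sum over $f$. For each $j\in f$, either $z^f_j=v_j$, or $g^f_j=0$ and hence $\partial g^f_j=0$. This gives
$$\partial\theta=\sum_f(\partial g^f)\cdot z^f+g^e_ip_e(a)=\sum_f(\partial g^f)\cdot v+g^e_ip_e(a).$$

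Finally,
$$\Big(\partial g-\sum_f\partial g^f\Big)\cdot v=\sum_j(\partial y_j)v_j=0,$$
because $y_j=0$ or $v_j=0$ for each $j$. Comparing the two expressions for $\partial\theta$ proves (6).

**Step 4: a contradiction.** Take $\lambda'=\lambda^0$ in (6) and sum over $a$:
$$g_i\,x_e=g^e_i\qquad(i\in e). \tag{7}$$

Let $i\in J$. If $i\in e$ and $x_e>0$, then $g^e_i>0$ by (7), and $q_e=p_e$ by (6). So the mean payoff of $i$ in couple $e$ is $z^e_i=v_i$.

Summing (7) over $e\ni i$ gives $g_i\sum_{e\ni i}x_e=g_i-y_i$. If $i$ is sometimes single, it follows that $y_i>0$, and so $v_i=0$. Thus $i$ earns $v_i$ on average with each of her partners, and also when she is single.

Consequently, (6) applies to $\lambda^0$ conditioned on any matching $\mu$ that it draws. Summing over $a$ and using (7), we get
$$g_i\,\mathbf 1[e\in\mu]=g^e_i=g_i\,x_e .$$
Hence $x_e\in\{0,1\}$ for every couple that meets $J$.

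Take $i\in J$. She is active: either $y_i>0$, or some $g^e_i>0$ and then $x_e>0$ by (7). So $x_e=1$ for some $e\ni i$. This couple is permanent, so $g^e=0$. But (7) gives $g^e_i=g_i>0$, a contradiction. ∎

*Proof of Theorem 4.* We check that the schedule of Lemma 3 is enforceable.

- Active agents satisfy (a). Inactive agents satisfy (b), as nobody invites them.
- Permanent couples satisfy (b), by item 3 and because no outsider invites their members.
- A non-permanent couple satisfies (a) if $\gamma_e>0$, or if $\gamma_e=0$ and $n_e$ puts positive weight on an active agent.
- In the remaining case, $\gamma_e=0$ and $n_e$ is carried by inactive agents. These agents earn $0$ in any deviation that does not form $e$, so (b) holds.

The weights come from a finite set, so all slacks in (a) are at least $\kappa'\varepsilon$ for a constant $\kappa'>0$. There are finitely many plain profiles, so one constant $B$ serves in Lemma 1 for all these schedules.

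For $\delta$ close to $1$, take $\varepsilon=(B+M)(1-\delta)/\kappa'$. Then (2) holds, and every $v\in S$ is within $2M\varepsilon+B(1-\delta)$ of $S_\delta$. Theorem 3 gives $S_\delta\subseteq L\subseteq S$, which completes the proof. ∎

**Remark 1.** By Carathéodory's theorem, $|N|+1$ profiles suffice in Definition 5. For finite games, $L=S$ is thus a first-order statement about the entries, and it is decidable when they are rational. The games where it fails form a semialgebraic null set, so it holds on an open dense set of games.

**Remark 2.** The convergence in Theorem 4 also holds if agents mix privately and only realized actions are observed. The inclusion $S_\delta\subseteq S$ uses only the option of leaving, and the equilibria constructed above are pure.

## 5 Stability after every history

### 5.1 Credible blocking

Definition 4 cannot simply be imposed at all histories.

**Example 3.** Suppose that no continuation payoff of a subgame perfect equilibrium is blocked. They all lie in $S$, hence on the line $4v_d+v_h=5$. A stage spent apart would put the payoff below this line. So the hospital invites the doctor after every history. She then earns $2$ by always shirking, although $v_d\le5/4$ on $S$. No such equilibrium exists for any $\delta$, and the argument survives small perturbations of the payoffs. □

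The difficulty is that the couple objects to a pause, although its alternative plan would itself need pauses to be enforced. Pearce (1987) proposed to admit an objection only if it never relies on a continuation as bad as the one it rejects. We apply his criterion to couples that leave the market.

Consider the $\delta$-discounted game between the two members of $e$ alone. The **floor** of a profile is the vector of infima, over all histories, of the continuation payoffs. Let $F_e(\delta)$ be the set of floors of the subgame perfect equilibria of this game.

**Definition 6.** Couple $e$ **credibly blocks** $v$ if $y\gg v_e$ for some $y\in F_e(\delta)$. A profile is **credibly $\delta$-stable** if it is subgame perfect and none of its continuation payoffs, on or off the path, is credibly blocked. Let $S^{\rm cr}_\delta$ be the set of payoffs of such profiles.

**Theorem 5.**

1. *For every matching game and every $\delta\in(0,1)$, the set $S_\delta^{\rm cr}$ is non-empty.*
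2. *In every matching game, all accumulation points of $S^{\rm cr}_\delta$ as $\delta\to1$ belong to $S$.*
3. *In a generic game, $S_\delta^{\rm cr}\to S$ in Hausdorff distance. Moreover, each $v\in S$ is approximated by profiles with the following property. The couples of some matching deal only with each other, and no other couple has any profitable deviation, credible or not, after any history.*

So credibility is generically needed only for partners who renegotiate their own relationship.

### 5.2 Existence and convergence

The first lemma is a version of the simple penal codes of Abreu (1988).

**Lemma 4.** *The set $F_e(\delta)$ is non-empty and compact. Each $m\in F_e(\delta)$ is the floor of an equilibrium in which any unilateral departure by $i$ leaves her with continuation payoff exactly $m_i$.*

*Proof.* Call a **code** for $m$ a pair of paths $(\pi^i)_{i\in e}$ of the two-agent game such that $\pi^i$ gives $i$ exactly $m_i$, and along both paths
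$$w_t\ge m,\qquad w_{t,j}\ge(1-\delta)b_j(c_t)+\delta m_j\quad(j\in e).$$
Given a code, start with either path. Restart $\pi^i$ whenever $i$ alone departs, and the doctor's path if both do. By the one-shot deviation principle, this is an equilibrium with floor $m$.

Conversely, take an equilibrium with floor $m$, and histories at which the payoff of $i$ tends to $m_i$. The continuation paths satisfy the displayed inequalities. The space of paths is compact in the product topology and the inequalities are closed, so a limit path serves as $\pi^i$.

The same compactness shows that the set of vectors admitting a code is compact. It contains $0$, since both agents can always stay out. ∎

The second lemma concerns a set $R$ of agents and a schedule in which they invite only each other. Its **pause profile** of length $\ell$ follows the tracking sequence. After any departure by a member of $R$, even during a pause, all of $R$ stays out for $\ell$ stages and then restarts the sequence.

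**Lemma 5.** *Suppose the schedule gives $R$ a payoff $z\gg0$. For a suitable $\ell$ and all $\delta$ close to $1$, the pause profile is subgame perfect among the agents of $R$, and its floor is $m=\delta^\ell w_0$. Along the sequence,*
$$w_{t,i}\ge(1-\delta)M+\delta m_i\qquad(i\in R). \tag{8}$$
*All its continuation payoffs tend uniformly to $z$ as $\delta\to1$.*

*Proof.* Choose $\ell$ with $\ell z_i>2B+M$ for all $i\in R$. By Lemma 1,
$$w_{t,i}-m_i\ \ge\ (1-\delta^\ell)z_i-2B(1-\delta)\ \ge\ (1-\delta)M$$
for $\delta$ close to $1$. Since $m\ge0$, this gives (8).

Continuation payoffs in a pause are $\delta^kw_0$ with $k\le\ell$. This identifies the floor and proves the convergence. Departures along the sequence are deterred by (8). A single agent who departs during a pause gets $\delta m_i\le m_i$. ∎

Taking $R=e$, every $z\in V_e$ with $z\gg0$ is a limit of points of $F_e(\delta)$ as $\delta\to1$.

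*Proof of Theorem 5.* **Part 1.** Apply Theorem A to the sets $F_e(\delta)$, obtaining $\mu$ and $m$. Each couple of $\mu$ plays a code for $m_e$. It ignores all other agents, and treats a member's invitation to an outsider as a departure. Unmatched agents stay out.

An invitation to an outsider is never returned, so the profile is subgame perfect. All continuation payoffs are at least $m$, so none is credibly blocked.

**Part 2.** An accumulation point $v$ is feasible and non-negative. If $e$ blocks it with $z$, then $z\gg0$. For $\delta$ close to $1$, floors near $z$ credibly block all payoffs near $v$, a contradiction.

**Part 3.** Fix $v\in S$ and $\varepsilon$. Take $\lambda$ and the weights from Lemma 3, and put $z=u(\lambda)$. Partition the agents into *blocks*: each permanent couple, the set $R$ of all other active agents, and each inactive agent alone. A block never invites outsiders, and reacts only to departures of its own members.

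- Inactive agents stay out.
- The block $R$ plays the pause profile of the restriction of $\lambda$ to $R$.
- A permanent couple $e$ plays a code for a point $m_e\in F_e(\delta)$ that maximizes $\min_{i\in e}(m_i-z_i)$.

This profile is subgame perfect. Let $m\in\mathbb R^N_+$ be its floor.

Consider a permanent couple $e$. Since $z_e\gg0$, Lemma 5 gives $m_e\ge z_e-o(1)$ as $\delta\to1$. By item 3 of Lemma 3, $z_e$ lies on a face of $V_e$ with a non-negative normal. By genericity, $V_e$ has no horizontal or vertical edge. So $z_e$ is the only point of $V_e$ that is at least $z_e$.

The continuation payoffs of $e$ lie in $V_e$, so by compactness they tend uniformly to $z_e$. Hence $m$ and all continuation payoffs of the market tend to $z$. By the choice of $m_e$, a permanent couple never credibly blocks.

Now let $e$ be non-permanent. For $\delta$ close to $1$ we have $n_e\cdot m\ge\gamma_e$. This follows from item 2 of Lemma 3 if $\gamma_e>0$, and from $m\ge0$ otherwise. Fix a history, with continuation payoff $w\ge m$, and a one-stage departure by $e$. There are three cases.

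1. *Both members are in $R$, and $R$ is not pausing.* By (8), neither member gains.

2. *Both members are in $R$ and $R$ is pausing, or they are in different blocks and form the couple $e$.* Their stage payoff lies in $V_e$, and their continuation payoff is $m_e$. Their weighted payoff is at most
$$(1-\delta)\gamma_e+\delta\,n_e\cdot m\ \le\ n_e\cdot m\ \le\ n_e\cdot w .$$

3. *They are in different blocks and do not form $e$.* Each member receives the stage and continuation payoffs that her own choice would give her unilaterally. Neither gains.

So no one-stage departure raises the weighted payoff of $e$. With its weight fixed, the couple faces a bounded discounted decision problem, and the one-shot deviation principle applies. Therefore $e$ has no profitable deviation after any history. In particular it cannot gain by leaving. As every floor lies below a point of $V_e$, it never credibly blocks.

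The profile is thus credibly $\delta$-stable, with payoff within $2M\varepsilon+o(1)$ of $v$. Together with Part 2 and the compactness of $S$, this proves Hausdorff convergence. ∎

## 6 Conclusions

When couples can deviate for the long run, pairwise stability survives the repetition of a matching game. It then applies to time-sharing arrangements, which can Pareto dominate all static stable allocations. The same set $S$ describes the undiscounted stable payoffs of every game and the limit of the discounted ones in almost every finite game. Theorem 3 identifies the exceptions exactly.

Two-sidedness was used only in Theorem A, Corollary 1 and Theorem 2. Theorems 1, 3 and 4, and Parts 2 and 3 of Theorem 5, therefore also hold for roommates markets in which $S$ is non-empty.

Two questions remain open. The first is whether Theorem 4 holds when all coalitions may deviate. With Corollary 1, this would give exact strong equilibria in generic patient markets. The second is whether Theorem 2 has a discounted counterpart with sequential rationality off the path.
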